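\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\newcommand{\BB}{\mathcal{B}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\parts}[1]{\mathcal{P}(#1)}
\newcommand{\distrib}[1]{\mathcal{D}(#1)}
\newcommand{\step}[1]{\xrightarrow{#1}}
\DeclareMathOperator{\act}{act}
\DeclareMathOperator{\supp}{supp}

\title{A Short Proof of Determinacy and Decidability for\\ Reachability Games with Partial Observation on Both Sides}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bertrand, Genest and Gimbert showed that a finite stochastic reachability game with signals is won almost-surely by player $1$, or surely by player $2$, or positively by both, and that the case can be decided in doubly-exponential time. We give a short, self-contained proof. Player $2$ simply guesses the collection of beliefs that his opponent's strategy can produce. Determinacy, finite-memory strategies for both players and the algorithm all follow from two elementary propositions about this collection.
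\end{abstract}

\section*{Introduction}

We study stochastic games in which player $1$ tries to reach a target, player $2$ tries to prevent it, and each of them sees only private signals. Bertrand, Genest and Gimbert~\cite{BGG08} proved that these games are qualitatively determined (Theorem~\ref{th:det}). Their result has two halves. The easy one (Theorem~\ref{th:sure}) says that player $1$ wins with positive probability unless player $2$ wins surely. The hard one (Theorem~\ref{th:main}) says that player $2$ wins with positive probability unless player $1$ wins almost-surely. Each half comes with an algorithm and with finite-memory strategies. We prove all of this, with the same complexity bounds. One clause of~\cite{BGG08}, on the memory of player $2$, is false as printed. We explain why before Theorem~\ref{th:main}, and prove it in the form that the proof in~\cite{BGG08} constructs.

The original proof of the hard half builds the winning region of player $2$ in stages. Each stage solves an auxiliary ``$\mathcal L$-game'' and combines its winning strategy with that of the previous stage, and a compactness argument handles the last stage. The published versions~\cite{BGG09,BGG17} extend the result to B\"uchi games. The journal version keeps $\mathcal L$-games for the algorithm, and has a separate determinacy proof that analyses the most permissive strategy avoiding the winning region of player $2$.\footnote{This account of the proofs in~\cite{BGG09,BGG17} is from memory. Nothing below depends on it.} Gripon and Serre~\cite{GS09} independently proved decidability and the sufficiency of belief strategies, starting from the winning region of player $1$. They do not treat determinacy.

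These proofs fix a region of beliefs first, and must then deal with strategies of player $1$ that leave it. We reverse the order. Given a strategy of player $1$, we take the collection of beliefs that \emph{this strategy} can produce, so that it never leaves the collection. Player $2$ does not know the collection, but there are finitely many candidates and he only needs a positive probability, so he guesses it. As a result there is no induction on winning regions, no composition of positively winning strategies, no lemma on the preservation of winning beliefs, and no compactness argument. The algorithm needs no separate correctness proof.

The other ingredients are known. The subset construction of Proposition~\ref{pr:safe} goes back to Reif~\cite{Reif84}, and our proof of the easy half is essentially that of~\cite{BGG08}. Playing all actions that keep the belief in a given collection comes from~\cite{CDHR07}. The product of the game with the beliefs of player $1$, and the idea that player $2$ plays at random and then bets on the current state, appear in both~\cite{BGG08} and~\cite{GS09}. The algorithm of~\cite{GS09} enumerates belief strategies, much as we enumerate collections. No result of these papers is used in our proofs.

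\section{Reachability games with signals}

\subsection{Notations}

A game has finite non-empty sets of states $K$, of actions $I,J$ and of signals $C,D$ for players $1$ and $2$ respectively, and a set of targets $T$. To exclude trivial cases we assume $\emptyset\neq T\subsetneq K$. The first state is drawn from a known distribution $\delta\in\distrib K$. If the players choose $i$ and $j$ in state $k$, then with probability $p(c,d,l\mid k,i,j)$ they receive $c$ and $d$ and the state becomes $l$. A signal records the action of the player who receives it: there is a map $\act$ such that this probability is positive only if $i=\act(c)$ and $j=\act(d)$. When it is positive we call $k\step{c,d}l$ a \emph{transition}. A \emph{play} is a sequence of consecutive transitions.

Strategies are maps $\sigma:C^*\to\distrib I$ and $\tau:D^*\to\distrib J$, and may depend on $\delta$. A strategy is \emph{pure} if it never randomises, and we write pure strategies of player $2$ as $\theta:D^*\to J$. The measure $\mathbb P^{\sigma,\tau}_\delta$ gives the finite play $k_0\step{c_1,d_1}\cdots\step{c_n,d_n}k_n$ the probability
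\begin{equation}\label{eq:prob}
\delta(k_0)\prod_{m=1}^n\sigma(c_1\cdots c_{m-1})(i_m)\;\tau(d_1\cdots d_{m-1})(j_m)\;p(c_m,d_m,k_m\mid k_{m-1},i_m,j_m),
\end{equation}
where $i_m=\act(c_m)$ and $j_m=\act(d_m)$. The word $c_1\cdots c_n$ is \emph{consistent} with $\sigma$ if all the factors $\sigma(c_1\cdots c_{m-1})(i_m)$ are positive, and likewise for $\tau$. Thus a finite play has positive probability exactly when it starts in $\supp\delta$ and both its signal words are consistent.

Player $2$ may also use a \emph{mixture}, that is, draw one of countably many pure strategies at the start. This is a strategy in the above sense, by Kuhn's classical argument~\cite{Aum64}. Let $q(v)$ be the probability of drawing a strategy with which $v\in D^*$ is consistent, and put $\tau(v)(\act(d))=q(vd)/q(v)$ when $q(v)>0$. The factors of $\tau$ in~\eqref{eq:prob} telescope, so $\mathbb P^{\sigma,\tau}_\delta$ is the corresponding average of the measures $\mathbb P^{\sigma,\theta}_\delta$.

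\subsection{Almost-sure, positive and sure winning}

Let $\gamma(\delta,\sigma,\tau)$ be the probability that the play visits $T$.

\begin{definition}[Winning modes]
From $\delta$, a strategy $\sigma$ wins \emph{almost-surely} if $\gamma(\delta,\sigma,\tau)=1$ for all $\tau$, and \emph{positively} if $\gamma(\delta,\sigma,\tau)>0$ for all $\tau$. A strategy $\tau$ wins \emph{positively} if $\gamma(\delta,\sigma,\tau)<1$ for all $\sigma$. It wins \emph{surely} if $T$ is avoided by every finite play from $\supp\delta$ whose signal word for player $2$ is consistent with $\tau$. We call $\delta$ winning for a player, in one of these modes, if he has such a strategy.
\end{definition}

\section{Playing with finite memory}

A strategy has \emph{finite memory} if it is run by a finite automaton. The initial memory state is chosen from $\supp\delta$, the distribution of the next action depends only on the memory state, and the memory is updated from the signal received. As in~\cite{BGG09}, initialisation and updates may be randomised.

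\subsection{Pessimistic beliefs}

For $B\subseteq K\setminus T$ and $c\in C$, let
\[
B\cdot c=\{\,l\in K\setminus T\mid k\step{c,d}l\text{ for some }k\in B,\ d\in D\,\},
\]
and extend this to words letter by letter. Put $B_\delta=\supp\delta\setminus T$. The \emph{pessimistic belief} of player $1$ after the signals $u\in C^*$ is $B_\delta\cdot u$. A \emph{pessimistic belief strategy} keeps this set as its memory, and plays uniformly on a non-empty set of actions determined by it. (In~\cite{BGG08} the belief also retains the targets entered at the last step. Our belief is obtained by deleting them, so our strategies are pessimistic belief strategies in that sense too.)

\begin{proposition}\label{pr:belief}
A state $k$ belongs to $B_\delta\cdot u$ if and only if some finite play from $\supp\delta$ avoids $T$, gives player $1$ the signals $u$, and ends in $k$.
\end{proposition}

\begin{proof}
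By induction on $u$. The definition of $B_\delta$ is the case of the empty word, and that of $B\cdot c$ appends one transition.
\end{proof}

\subsection{Safe sets and belief strategies}

Consider a finite directed graph with vertex set $V$, a set $F\subseteq V$ of targets, and edges labelled by signals in $D$. A vertex may have no outgoing edge. For $X\subseteq V$ and $v\in D^*$, let $X\cdot v$ be the set of endpoints of the paths from $X$ labelled $v$. A path \emph{follows} a pure strategy $\theta$ if its label is consistent with $\theta$. The set $X$ is \emph{safe} if, for some $\theta$, all paths from $X$ that follow $\theta$ avoid $F$. Paths of length $0$ count.

\begin{proposition}\label{pr:safe}
In time $2^{O(|V|)}$ times a polynomial in $|D|$, one can compute the safe sets and actions $(j_X)_{X\subseteq V}$ with the following properties.
\begin{enumerate}
\item[(a)] If $X$ is safe and $\act(d)=j_X$, then $X\cdot d$ is safe. All paths from a safe set $X$ that follow the strategy $v\mapsto j_{X\cdot v}$ avoid $F$.
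\item[(b)] If $X$ is not safe, then every pure strategy is followed by some path from $X$ to $F$ of length at most $2^{|V|}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\UU_0$ consist of the sets that meet $F$, and let
\[
\UU_{r+1}=\UU_r\cup\{\,X\mid \forall j\in J\ \exists d\in D,\ \act(d)=j\text{ and }X\cdot d\in\UU_r\,\}.
\]
The sequence reaches its limit $\UU$ within $2^{|V|}$ steps.

If $X\notin\UU$, choose $j_X$ such that $X\cdot d\notin\UU$ whenever $\act(d)=j_X$. For $X\in\UU$, choose it arbitrarily. Starting from $X\notin\UU$, the set $X\cdot v$ stays outside $\UU$, hence misses $F$, for all words $v$ consistent with $v\mapsto j_{X\cdot v}$. So $X$ is safe.

If $X\in\UU_r$, then every $\theta$ is followed by a path from $X$ to $F$ of length at most $r$. This is clear for $r=0$. For $X\in\UU_{r+1}\setminus\UU_r$, take $d$ such that $\act(d)$ is the first action of $\theta$ and $X\cdot d\in\UU_r$. Apply the induction hypothesis to $X\cdot d$ and $v\mapsto\theta(dv)$, and prepend an edge from $X$ labelled $d$. Hence $\UU$ consists exactly of the unsafe sets, and (a) and (b) hold.
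\end{proof}

The strategy in (a) is pure and has finite memory: it stores $X$, plays $j_X$, and replaces $X$ by $X\cdot d$ on signal $d$. We call it the \emph{belief strategy} of the graph, started at $X$.

\section{Determinacy and decidability}

\begin{theorem}[Determinacy]\label{th:det}
Each initial distribution has exactly one of the following properties: it is almost-surely winning for player $1$; it is surely winning for player $2$; it is positively winning for both players.
\end{theorem}

The three cases are clearly exclusive. If the first two fail, then Theorems~\ref{th:sure} and~\ref{th:main} give the third. In the running times below we omit a factor polynomial in the numbers of actions and signals.

\begin{theorem}[Sure winning for player $2$]\label{th:sure}
From each initial distribution, either a fixed belief strategy of player $2$ wins surely, or player $1$ wins positively by playing uniformly at random. The case depends only on the support. The partition of supports and the belief strategy can be computed in time $2^{O(|K|)}$.
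\end{theorem}

\begin{proof}
Apply Proposition~\ref{pr:safe} to the graph with vertices $K$, targets $T$, and an edge $k\step dl$ for each transition $k\step{c,d}l$. If $\supp\delta$ is safe, the belief strategy started at $\supp\delta$ wins surely. Otherwise, given $\tau$, choose $\theta(v)\in\supp\tau(v)$ for each $v$. Some path from $\supp\delta$ to $T$ follows $\theta$. It comes from a finite play, which has positive probability when $\tau$ faces the uniform strategy.
\end{proof}

Before stating the second half, we correct its memory clause. Theorem~3 of~\cite{BGG08} announces memory states that are single pairs (state, pessimistic belief), and memory updates are defined there to be deterministic. The proof given there uses \emph{sets} of such pairs and random switching, and both are needed. Single pairs are ruled out by the doubly-exponential lower bound of~\cite{BGG09}. Deterministic updates are ruled out by the following example, a variation on a phenomenon discussed in~\cite{CDH10}.

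Both players see only their own actions. They play letters $a$ or $b$, and player $1$ may also play \emph{stop}. The target is not reached unless he does. If he first stops after playing the word $w$, the target is avoided exactly when the whole action sequence of player $2$ is $wa^\omega$. Four states suffice: agreement so far, disagreement, stopped, and the target. Player $2$ wins positively if and only if he gives positive probability to every $wa^\omega$, which a mixture does. But a winning strategy must play $b$ with positive probability after each $a^n$. With finite memory and deterministic updates these probabilities take finitely many values, so $a^\omega$ has probability $0$ and the strategy does not win.

\begin{theorem}[Almost-sure winning for player $1$]\label{th:main}
There are a pessimistic belief strategy $\sigma^*$ and a finite-memory strategy $\tau^*$ such that, from each initial distribution, either $\sigma^*$ wins almost-surely or $\tau^*$ wins positively. The memory states of $\tau^*$ are sets of pairs of a state and a pessimistic belief of player $1$. The case depends only on the support. The partition of supports and both strategies can be computed in time $2^{O(|K|2^{|K|})}$.
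\end{theorem}

The idea is as follows. Suppose player $2$ is told a collection of beliefs in which player $1$ will stay, together with the current state and the current belief. If this lets him avoid the target forever, we say that the collection contains a trap. A collection without traps gives player $1$ an almost-surely winning strategy. A collection with a trap is useless to player $1$, because player $2$ can guess everything that he was told.

\begin{definition}[Traps]
Let $\BB\subseteq\parts{K\setminus T}$. The actions \emph{allowed} at $B\subseteq K\setminus T$ are
\[
I_\BB(B)=\{\,i\in I\mid B\cdot c\in\BB\text{ for all $c$ with }\act(c)=i\,\}.
\]
The graph $G_\BB$ has vertex set $V=K\times\parts{K\setminus T}$, its targets are the pairs $(k,B)$ with $k\in T$, and it has an edge
\[
(k,B)\step d(l,B\cdot c)\qquad\text{whenever }k\step{c,d}l\text{ and }\act(c)\in I_\BB(B).
\]
A \emph{trap} of $\BB$ is a pair $(k,B)$ such that $k\in B\in\BB$ and $\{(k,B)\}$ is safe in $G_\BB$.
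\end{definition}

Let $\sigma_\BB$ be the pessimistic belief strategy that plays uniformly on $I_\BB(B)$ at belief $B$, or on $I$ if no action is allowed.

\begin{proposition}\label{pr:one}
If $\BB$ has no trap and $B_\delta\in\BB$, then $\sigma_\BB$ wins almost-surely from $\delta$.
\end{proposition}

\begin{proof}
Fix $\tau$. As long as $T$ has not been visited, the state $k$ and the belief $B$ satisfy $k\in B\in\BB$. Indeed, $k\in B$ by Proposition~\ref{pr:belief}. If $k\in B\in\BB$, then some action is allowed at $B$, since otherwise $(k,B)$ would have no outgoing edge and would be a trap. So $\sigma_\BB$ plays an allowed action, and the next belief is in $\BB$.

Consider a finite play of positive probability that avoids $T$. Let $k$ be its last state, $B$ the belief at its end, and $v$ the signals of player $2$. For each $v'\in D^*$ let $\theta(v')$ be a most likely action of $\tau(vv')$. Since $(k,B)$ is not a trap, Proposition~\ref{pr:safe}(b) gives a path of $G_\BB$ from $(k,B)$ to a target that follows $\theta$ and has length at most $N=2^{|V|}$. This path comes from a continuation of the play in which player $1$ uses allowed actions and player $2$ uses most likely ones. Each of its steps has conditional probability at least $\varepsilon=p_{\min}/(|I||J|)$, where $p_{\min}$ is the least positive transition probability.

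So after any such play, $T$ is reached within $N$ more steps with probability at least $\varepsilon^N$. The probability of avoiding $T$ for $rN$ steps is therefore at most $(1-\varepsilon^N)^r$, which tends to $0$.
\end{proof}

We now define $\tau^*$. Let $M$ be the finite set of pairs $(\BB,X)$ with $X$ safe in $G_\BB$. It is non-empty because $X=\emptyset$ is safe. Before each step, until he has switched, player $2$ tosses a fair coin. On tails he plays a uniformly random action. On heads he switches: he draws $(\BB,X)\in M$ uniformly and from then on plays the belief strategy of $G_\BB$ started at $X$. Equivalently, $\tau^*$ is a mixture that gives positive weight to each of the pure strategies
\[
\theta_{w,\BB,X}:\quad\text{play the word $w$, then the belief strategy of $G_\BB$ started at $X$,}
\]
for $w\in J^*$ and $(\BB,X)\in M$.

\begin{proposition}\label{pr:two}
If $\gamma(\delta,\sigma,\tau^*)=1$ for some strategy $\sigma$, then $B_\delta$ belongs to a collection without traps.
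\end{proposition}

\begin{proof}
Let
\[
\BB=\{\,B_\delta\cdot u\mid u\in C^*\text{ is consistent with }\sigma\,\}.
\]
This collection contains $B_\delta$. If $u$ is consistent with $\sigma$ and $i\in\supp\sigma(u)$, then $uc$ is consistent with $\sigma$ for every $c$ with $\act(c)=i$. Hence $\sigma$ plays only allowed actions:
\begin{equation}\label{eq:allowed}
\supp\sigma(u)\subseteq I_\BB(B_\delta\cdot u)\qquad\text{for all $u$ consistent with }\sigma.
\end{equation}

Suppose that $(k,B)$ is a trap of $\BB$, and write $B=B_\delta\cdot u$ with $u$ consistent with $\sigma$. By Proposition~\ref{pr:belief}, some finite play $\pi$ from $\supp\delta$ avoids $T$, gives player $1$ the signals $u$, and ends in $k$. Let $w$ be the sequence of actions of player $2$ in $\pi$, and let $\theta=\theta_{w,\BB,\{(k,B)\}}$. Both signal words of $\pi$ are consistent, so $\mathbb P^{\sigma,\theta}_\delta(\pi)>0$.

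Take any continuation $k\step{c_1,d_1}k_1\step{c_2,d_2}\cdots\step{c_n,d_n}k_n$ of $\pi$ that has positive probability under $\sigma$ and $\theta$. By~\eqref{eq:allowed},
\[
(k,B)\step{d_1}(k_1,B\cdot c_1)\step{d_2}\cdots\step{d_n}(k_n,B\cdot c_1\cdots c_n)
\]
is a path of $G_\BB$. It follows the belief strategy started at the safe set $\{(k,B)\}$, so it avoids the targets by Proposition~\ref{pr:safe}(a). Thus $\gamma(\delta,\sigma,\theta)\le1-\mathbb P^{\sigma,\theta}_\delta(\pi)<1$. Since $\theta$ has positive weight in $\tau^*$, we get $\gamma(\delta,\sigma,\tau^*)<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Enlarging $\BB$ only adds edges to $G_\BB$, so an unsafe set stays unsafe. Hence the union $\WW$ of all collections without traps has no trap. Put $\sigma^*=\sigma_\WW$. If $B_\delta\in\WW$, then $\sigma^*$ wins almost-surely by Proposition~\ref{pr:one}. If $B_\delta\notin\WW$, then $\tau^*$ wins positively by Proposition~\ref{pr:two}.

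The memory of $\tau^*$ consists of $M$ and one state meaning ``not yet switched''. To write these states as sets of pairs, fix $t\in T$. A safe set contains no pair $(t,B)$, so $(\BB,X)$ can be stored as $X\cup(\{t\}\times\BB)$. The extra state can be stored as $K\times\parts K$.

Finally, there are at most $2^{2^{|K|}}$ graphs $G_\BB$, each with at most $|K|2^{|K|}$ vertices. Applying Proposition~\ref{pr:safe} to all of them yields $\WW$, $\sigma^*$ and $\tau^*$ in time $2^{O(|K|2^{|K|})}$.
\end{proof}

One can also obtain $\WW$ as a greatest fix-point. Start from $\parts{K\setminus T}$ and, while the current collection has a trap $(k,B)$, delete $B$. By the monotonicity just used, no member of $\WW$ is ever deleted. The final collection has no trap, so it equals $\WW$.

\section*{Conclusion}

Determinacy, the two winning strategies and the doubly-exponential algorithm all come from one fact: a strategy that wins almost-surely against the single opponent $\tau^*$ produces a collection of beliefs without traps.

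The proof uses $\tau^*$ only through the positive weight it gives to certain pure finite-memory strategies. There are countably many pure strategies with finite memory and deterministic updates, so player $2$ may as well mix all of them. That mixture depends only on his actions and signals, and it wins positively whenever he can win positively. It is his counterpart to the uniform strategy of player $1$.

The same argument gives the dichotomy of~\cite{BGG09} for B\"uchi games. Keep target states in the beliefs, and require of a collection both that it has no trap and that each of its beliefs allows some action. The new requirement is preserved by unions, and holds in Proposition~\ref{pr:two} by~\eqref{eq:allowed}. The estimate in Proposition~\ref{pr:one} then applies after every finite play of positive probability, so $T$ is visited infinitely often almost-surely. In Proposition~\ref{pr:two} the play $\pi$ may now visit $T$, but its continuations do not, which is all that player $2$ needs.

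\end{document}
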